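\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\den}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}

\title[A short proof of uniqueness of the giant component]{A short proof of uniqueness of the supercritical giant component on finite transitive graphs}
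\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Easo and Hutchcroft proved that supercritical Bernoulli bond percolation on a sequence of finite, connected, vertex-transitive graphs has at most one giant cluster with high probability, unless the sequence has a \emph{molecular} subsequence: one consisting of dense graphs that can be disconnected by deleting an automorphism-invariant set of $O(|V|)$ edges. We give a short proof of their full characterization, with no restriction on the degrees. It quotes only Harris' inequality, Russo's formula and the Efron--Stein inequality. The main observation is that, at a suitable parameter, opening a bounded set of edges helps the largest cluster no more than conditioning a bounded set of vertices to lie in large clusters, and that by symmetry this conditioning has almost no effect.
\end{abstract}

\maketitle

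\tableofcontents

\section{Introduction}\label{sec:intro}

In \emph{Bernoulli bond percolation} on a graph $G=(V,E)$, each edge is declared \emph{open} with probability $p$, independently of the others. We write $\P_p$ for the law of the set $\omega$ of open edges, and call the components of $(V,\omega)$ \emph{clusters}. On a large finite graph, a cluster is \emph{giant} if it occupies a positive fraction of the vertices.

Benjamini \cite{Ben} conjectured in 2001 that, on vertex-transitive graphs of bounded degree, there is only one giant cluster in the supercritical phase. Uniqueness was proved under various geometric hypotheses, for instance for expanders \cite{ABS} and for dense graphs with an irreducible limit \cite{BBCR}. Easo and Hutchcroft \cite{EH} then proved the conjecture, and determined exactly which families of transitive graphs, of any degree, have a unique supercritical giant. Their theorem was later used to establish the existence of a percolation threshold \cite{Easo}. The argument of \cite{EH} is the only one we know of, and it is long. The purpose of this paper is to give a short one.

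\begin{defn}
Let $\cF$ be the collection of finite, connected, simple, vertex-transitive graphs, taken up to isomorphism. For $G=(V,E)\in\cF$ we always write $n=|V|$, and $d$ for the vertex degree. Limits along an infinite set $\cH\subseteq\cF$ are taken as $n\to\infty$. The \emph{density} of $A\subseteq V$ is $\den{A}=|A|/n$. We identify clusters with their vertex sets. The cluster of a vertex $x$ is $K_x$, and the largest and second largest clusters are $K_1$ and $K_2$, with $K_2=\emptyset$ if there is only one cluster.

For $\eps\in(0,1)$, a parameter $p\in[0,1]$ is \textbf{$\eps$-supercritical} for $G$ if
\[
n\geq 2\eps^{-3}\qquad\text{and}\qquad \P_{(1-\eps)p}(\den{K_1}\geq\eps)\geq\eps .
\]
An assignment $p:\cH\to[0,1]$ is \textbf{supercritical} if there is an $\eps$ such that, for all but finitely many $G\in\cH$, the parameter $p(G)$ is $\eps$-supercritical or equal to $1$. (Since $\eps$ may be decreased, this agrees with the definition in \cite{EH}.) The set $\cH$ has the \textbf{supercritical uniqueness property} if $\P_{p(G)}(\den{K_2}\geq c)\to0$ along $\cH$ whenever $p$ is supercritical and $c>0$.
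\end{defn}

Call an infinite set $\cH\subseteq\cF$ \emph{sparse} if $d/n\to0$ along $\cH$, and \emph{dense} if $\liminf d/n>0$. The first result contains Benjamini's conjecture.

\begin{thm}[Easo--Hutchcroft]\label{thm:sparse}
Every sparse infinite set $\cH\subseteq\cF$ has the supercritical uniqueness property.
\end{thm}

\noindent\textbf{The dense case.}
Two cliques of size $n/2$ joined by a perfect matching show that uniqueness can fail for dense graphs. At $p=4/n$ each clique contains a giant, and the whole matching is closed with probability bounded away from zero. The next definition describes this obstruction in two ways.

\begin{defn}
Let $\cH\subseteq\cF$ be infinite. We call $\cH$ \emph{molecular} if it is dense and there are constants $m\geq2$ and $C$ such that every $G\in\cH$ has an $\Aut G$-invariant set $F$ of at most $Cn$ edges for which $G\setminus F$ has exactly $m$ components. For $\theta\in(0,1/2]$, we say that $\cH$ has \emph{linear $\theta$-separators} if there is a constant $C$ such that all but finitely many $G\in\cH$ have a set $A\subseteq V$ with $\theta\leq\den{A}\leq1-\theta$ and $|\partial A|\leq Cn$. Here $\partial A$ is the set of edges between $A$ and $V\setminus A$.
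\end{defn}

The following is the main theorem of \cite{EH}. It implies Theorem~\ref{thm:sparse}.

\begin{thm}[Easo--Hutchcroft]\label{thm:main}
The following conditions on an infinite set $\cH\subseteq\cF$ are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The supercritical uniqueness property fails for $\cH$.
\item[\textup{(ii)}] Some subset of $\cH$ is molecular.
\item[\textup{(iii)}] Some dense subset of $\cH$ has linear $1/3$-separators.
\item[\textup{(iv)}] Some dense subset of $\cH$ has linear $\theta$-separators for some $\theta\in(0,1/2]$.
\end{enumerate}
\end{thm}

\begin{rk}
The word ``dense'' in (iii) is left implicit in the arXiv version of \cite{EH}. It is needed, since every family of bounded degree has linear $1/3$-separators.
\end{rk}

\subsection{About the proof and its organization}

We keep the overall plan of \cite{EH}: find a parameter $q\leq p$ at which connection probabilities are bounded below and $\den{K_1}$ is concentrated, and deduce uniqueness at $p$. To carry out this plan, \cite{EH} develops a high-degree form of insertion tolerance, an induction for the two-point function, the theory of sandcastles, and a sprinkling induction that shrinks an influential set of edges one edge at a time. It also quotes theorems of Talagrand \cite{Tal}, Hatami \cite{Hat}, Hutchcroft \cite{Hut}, and Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR}. Our proof of Theorem~\ref{thm:main} uses none of these. The one sharp threshold estimate that we need is proved here in about a page.

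\medskip

\noindent\textbf{Section \ref{sec:parameter}: Connection probabilities at a well-chosen parameter.}
We choose $q$ at the outset, by the mean value theorem. Large clusters can merge only boundedly many times, so at this parameter all but $O(d)$ edges are \emph{redundant}, meaning unlikely to join two distinct large clusters. Outside the molecular case, the other edges can be bypassed by short paths of redundant edges. Schramm's argument for bounded degree graphs (see \cite{Ben} and \cite[Lemma 2.1]{HT}) then bounds the two-point function from below in every degree. Edges joining large clusters were already counted in \cite{ABS}, and the idea of bypassing the frequently pivotal edges of a dense graph comes from \cite[Section 4]{EH}.

\medskip

\noindent\textbf{Section \ref{sec:uniqueness}: Uniqueness under concentration.}
If there are two giants at $p$, then one of them misses the largest cluster at $q$. We show directly that this is incompatible with concentration, without first proving uniqueness at $q$. The use of Harris' inequality to produce an oversized cluster is adapted from \cite[Section 3]{EH}.

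\medskip

\noindent\textbf{Section \ref{sec:concentration}: Robust graphs have a concentrated giant.}
As in \cite{EH}, we rely on Bourgain's principle \cite{Bou} that an increasing function of bounded total influence is concentrated unless some bounded set of edges \emph{boosts} its mean. The main new step is Lemma~\ref{lem:boost}, which rules out such sets by Harris' inequality and an average over $\Aut G$. It replaces the sprinkling induction. Our proof of Bourgain's principle follows the global hypercontractivity method of Keevash, Lifshitz, Long and Minzer \cite{KLLM}. We then deduce Theorem~\ref{thm:main}.

\medskip

Section~\ref{sec:closing}, which is not needed for Theorem~\ref{thm:main}, recovers the quantitative estimate of \cite{EH}.

\subsection{Standard tools}

We identify subsets of $E$ with elements of $\{0,1\}^E$, and write $\nabla_ef(\omega)=f(\omega\cup\{e\})-f(\omega\setminus\{e\})$. Harris' inequality states that $\E_q[fg]\geq\E_qf\cdot\E_qg$ for increasing $f,g:\{0,1\}^E\to\mathbb R$. Russo's formula and the Efron--Stein inequality state that, for every $f:\{0,1\}^E\to\mathbb R$,
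\begin{gather}
I_q(f):=q\,\frac{\mathrm d}{\mathrm dq}\E_qf=q\sum_{e\in E}\E_q\nabla_ef,\label{eq:russo}\\
\Var_qf\leq q(1-q)\sum_{e\in E}\E_q(\nabla_ef)^2.\label{eq:ES}
\end{gather}
See \cite{Gri,OD}.

\section{Connection probabilities at a well-chosen parameter}\label{sec:parameter}

In this section we choose the parameter $q$ and collect its properties. The absence of molecular structure enters the proof only through the following condition.

\begin{defn}
A graph $G\in\cF$ is \emph{$(L,D)$-robust} if, for every $\Aut G$-invariant set $F$ of at most $Ld$ edges, the endpoints of each edge of $G$ are joined by a path of length at most $D$ in $G\setminus F$.
\end{defn}

A non-empty invariant set of edges covers every vertex, and so has at least $n/2$ elements. Hence
\begin{equation}\label{eq:sparse_robust}
\text{$G$ is $(L,1)$-robust whenever $n>2Ld$.}
\end{equation}

Given $G\in\cF$, $\eps\in(0,1)$ and an integer $D\geq1$, we work under the hypotheses
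\begin{equation}\label{eq:hyp}
p\text{ is $\eps$-supercritical},\quad 0<\delta\leq\frac{\eps^4}{2},\quad G\text{ is $\Bigl(\frac{12}{\eps\delta^2},D\Bigr)$-robust}.
\end{equation}
Call a cluster \emph{large} if its density is at least $\delta$, and let $X$ be the union of the large clusters. Call an edge \emph{redundant} at $q$ if its endpoints lie in distinct large clusters with $\P_q$-probability at most $\delta$.

\begin{prop}[A good parameter]\label{prop:parameter}
Assume \eqref{eq:hyp}. There is a parameter $q$ with $1/(2d)\leq q\leq(1-\eps/2)p$ such that
\begin{enumerate}
\item[\textup{(a)}] $\P_q(x\in X)\geq\eps^2$ for every $x\in V$;
\item[\textup{(b)}] $I_q(\den{K_1})\leq6/\eps$ and $I_q(\den{X})\leq6/\eps$;
\item[\textup{(c)}] the endpoints of each edge are joined by a path of at most $D$ redundant edges;
\item[\textup{(d)}] $\P_q(x\leftrightarrow y)\geq\tau(\eps):=(\eps^4/2)^{6/\eps^4}$ for all $x,y\in V$.
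\end{enumerate}
\end{prop}

Part (d) uses the following well-known fact.

\begin{lem}[Diameter bound]\label{lem:diam}
If every ball of radius $1$ in a connected graph on at most $n$ vertices contains at least $an$ vertices, where $a>0$, then the diameter is less than $3/a$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:diam}]
Taking every third vertex of a geodesic of length $\ell$ as a centre gives more than $\ell/3$ disjoint balls of radius $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parameter}]
Let $g=\sum_K\max\{\den{K}-\delta,0\}$, where the sum is over clusters. The functions $\den{K_1}$, $\den{X}$ and $g$ are increasing and take values in $[0,1]$. Also $p>0$, since $\eps n>1$. By the mean value theorem there is $q\in[(1-\eps)p,(1-\eps/2)p]$ at which the derivative of $\E_q[\den{K_1}+\den{X}+g]$ is at most $6/(\eps p)$. Thus
\[
I_q(\den{K_1})+I_q(\den{X})+I_q(g)\leq 6/\eps.
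\]
All three terms are non-negative, so (b) holds.

By transitivity, $\P_q(\den{K_x}\geq\eps)\geq\eps\,\P_q(\den{K_1}\geq\eps)\geq\eps^2$. This gives (a), and also $\E_q\den{K_x}\geq\eps^3$. Counting open paths from $x$, we obtain $2\leq\eps^3n\leq\E_q|K_x|\leq\sum_{r\geq0}(qd)^r$, so that $q\geq1/(2d)$.

If the endpoints of $e$ lie in distinct large clusters, then $\nabla_eg=\delta$. By \eqref{eq:russo}, the set $F$ of non-redundant edges therefore satisfies $q\delta^2|F|\leq I_q(g)\leq6/\eps$, whence $|F|\leq12d/(\eps\delta^2)$. Since $F$ is invariant, robustness gives (c).

For (d), put $a=\eps^4/2$, and let $G^*$ be the graph on $V$ in which distinct $x$ and $y$ are adjacent if $\P_q(x\leftrightarrow y)\geq a$. For a redundant edge $xy$, Harris' inequality and (a) give
\[
\P_q(x\leftrightarrow y)\geq\P_q(x,y\in X)-\delta\geq\eps^4-\delta\geq a,
\]
so $G^*$ is connected by (c). The ball $B$ of radius $1$ about $x$ in $G^*$ satisfies $2a\leq\E_q\den{K_x}\leq\den{B}+a$. By Lemma~\ref{lem:diam}, any two vertices are joined by a path of length less than $3/a$ in $G^*$, and Harris' inequality along this path gives $\P_q(x\leftrightarrow y)\geq a^{3/a}$.
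\end{proof}

\section{Uniqueness under concentration}\label{sec:uniqueness}

We now show that concentration and a two-point lower bound at one parameter imply uniqueness at every larger parameter. Transitivity is not needed for this.

\begin{prop}\label{prop:uniqueness}
Let $G=(V,E)$ be a finite graph, let $0\leq q\leq p\leq1$, and suppose that $\P_q(x\leftrightarrow y)\geq\tau>0$ for all $x,y\in V$. Put $\mu=\E_q\den{K_1}$ and $\sigma=\E_q\bigl|\den{K_1}-\mu\bigr|$. Then
\[
\P_p(\den{K_2}\geq c)\leq\frac{6\sigma}{c^2\tau^2}\qquad\text{for every }c\in(0,1].
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:uniqueness}]
Let $\eta=c\tau/2$. Since $\mu\geq\E_q\den{K_x}\geq\tau$, we have $\mu-\eta\geq\tau/2$.

Fix a set $S\subseteq V$ with $\den{S}\geq c$ and a vertex $x\notin S$. Let $\cE=\cE(x,S)$ be the event that $x$ is joined to at least $(\mu-\eta)|V|$ vertices by open paths that avoid $S$. This event is increasing, and on it $\den{K_x\cap S}\leq\den{K_1}-\mu+\eta$. Since $\E_q\den{K_x\cap S}\geq c\tau=2\eta$, Harris' inequality gives
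\[
2\eta\,\P_q(\cE)\leq\E_q\bigl[\one_\cE\den{K_x\cap S}\bigr]\leq\sigma+\eta\,\P_q(\cE),
\]
and therefore
\begin{equation}\label{eq:avoid}
\P_q(\cE(x,S))\leq\sigma/\eta.
\end{equation}

Couple the two percolations as $\omega_q\subseteq\omega_p$ by means of independent uniform labels on the edges. Call a pair $(u,x)\in V^2$ \emph{bad} if
\[
\den{K_u(\omega_p)}\geq c,\qquad x\notin K_u(\omega_p),\qquad\text{and}\qquad\den{K_x(\omega_q)}\geq\mu-\eta.
\]
If $(u,x)$ is bad and $K_u(\omega_p)=S$, then $K_x(\omega_q)$ is disjoint from $S$, so $\omega_q\in\cE(x,S)$. The event $\{K_u(\omega_p)=S\}$ depends only on the labels of edges that meet $S$, while $\{\omega_q\in\cE(x,S)\}$ depends only on the remaining labels. Summing over $S$ and using \eqref{eq:avoid}, we find that each pair is bad with probability at most $\sigma/\eta$.

Suppose that $\den{K_2(\omega_p)}\geq c$ and $\den{K_1(\omega_q)}\geq\mu-\eta$. One of the two largest clusters of $\omega_p$ is disjoint from $K_1(\omega_q)$, so the proportion of pairs that are bad is at least $c(\mu-\eta)\geq\eta$. Two applications of Markov's inequality now give
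\[
\P_p(\den{K_2}\geq c)\leq\frac{\sigma}{\eta^2}+\P_q(\den{K_1}<\mu-\eta)\leq\frac{\sigma}{\eta^2}+\frac{\sigma}{\eta}\leq\frac{6\sigma}{c^2\tau^2}.\qedhere
\]
\end{proof}

\section{Robust graphs have a concentrated giant}\label{sec:concentration}

The remaining task is to prove that $\den{K_1}$ is concentrated at the parameter chosen in Section~\ref{sec:parameter}.

\begin{prop}\label{prop:concentration}
Assume \eqref{eq:hyp}, and let $q$ be as in Proposition~\ref{prop:parameter}. For every integer $k\geq1$,
\[
\Var_q\den{K_1}\leq\frac{12}{\eps k}+C(k,D,\eps)\sqrt\delta,
\]
where $C(k,D,\eps)$ depends only on $k$, $D$ and $\eps$.
\end{prop}

For an increasing function $f$, we measure the largest boost obtainable from $k$ edges by
\[
b_k(f)=\max_{S\subseteq E,\ |S|\leq k}\E_q\bigl[f(\omega\cup S)-f(\omega)\bigr].
\]
The next lemma is the key step. When $q$ is small, a given edge is very unlikely to be open. But the endpoints of a redundant edge can also be connected by asking that both lie in $X$, and this has probability bounded below however small $q$ is.

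\begin{lem}[There are no boosters]\label{lem:boost}
In the setting of Proposition~\ref{prop:concentration}, and with $m=2kD$,
\[
b_k(\den{K_1})\leq4m\,\eps^{-2m}\sqrt{\delta/\eps}.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Write $f=\den{K_1}$, and let $S$ be a set of at most $k$ edges. Join the endpoints of each edge of $S$ by a path of at most $D$ redundant edges. These paths use at most $kD$ edges in total, and a set $W$ of at most $m$ vertices. The event $\cB=\{W\subseteq X\}$ is increasing, and $\P_q(\cB)\geq\eps^{2m}$ by Harris' inequality and Proposition~\ref{prop:parameter}(a).

If $\cB$ occurs and no edge of the paths has its endpoints in distinct large clusters, then the endpoints of each edge of $S$ are already connected in $\omega$, so that $f(\omega\cup S)=f(\omega)$. By Harris' inequality and a union bound,
\begin{equation}\label{eq:simulate}
\P_q(\cB)\,\E_qf(\omega\cup S)\leq\E_q\bigl[f(\omega\cup S)\one_\cB\bigr]\leq\E_q[f\one_\cB]+kD\delta.
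\end{equation}

It remains to show that $f$ and $\one_\cB$ are almost uncorrelated. Let $Y$ be the proportion of automorphisms $\gamma\in\Aut G$ for which $\gamma W\subseteq X$. As $f$ and $\P_q$ are invariant,
\[
\E_qY=\P_q(\cB)\qquad\text{and}\qquad\E_q[fY]=\E_q[f\one_\cB].
\]
If $\gamma$ is uniform in $\Aut G$, then $\gamma w$ is uniform in $V$ for each $w$. A union bound over $w\in W$ therefore gives $0\leq\nabla_eY\leq m\nabla_e\den{X}$. Moreover $\nabla_e\den{X}\leq2\delta$, because opening an edge adds to $X$ at most two clusters, neither of which was large. By \eqref{eq:ES}, \eqref{eq:russo} and Proposition~\ref{prop:parameter}(b),
\[
\Var_qY\leq 2\delta m^2I_q(\den{X})\leq12m^2\delta/\eps.
\]
Since $0\leq f\leq1$, the Cauchy--Schwarz inequality yields
\[
\E_q[f\one_\cB]=\E_q[fY]\leq\P_q(\cB)\,\E_qf+m\sqrt{12\delta/\eps}.
\]
We substitute this into \eqref{eq:simulate}, divide by $\P_q(\cB)$, and use $kD\delta+m\sqrt{12\delta/\eps}\leq4m\sqrt{\delta/\eps}$.
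\end{proof}

The second ingredient is a real-valued version of Bourgain's theorem \cite{Bou}. We prove it in Section~\ref{subsec:bourgain}.

\begin{lem}[Concentration in the absence of boosters]\label{lem:bourgain}
For every integer $k\geq1$ there is a constant $A_k$ such that, for every finite set $E$, every $q\in(0,1)$ and every increasing $f:\{0,1\}^E\to[0,1]$,
\[
\Var_qf\leq\frac{2I_q(f)}{k}+\frac{A_k}{(1-q)^k}\,b_k(f).
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:concentration} given Lemma~\ref{lem:bourgain}]
Take $f=\den{K_1}$. We have $I_q(f)\leq6/\eps$ and $1-q\geq\eps/2$ by Proposition~\ref{prop:parameter}, and Lemma~\ref{lem:boost} bounds $b_k(f)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bourgain}}\label{subsec:bourgain}

This subsection involves no percolation. Write $\E=\E_q$ and $v=q(1-q)$. Every function $h$ from $\{0,1\}^E$ to a Euclidean space has an orthogonal expansion
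\[
h(\omega)=\sum_{S\subseteq E}\hat h(S)\prod_{e\in S}(\omega(e)-q).
\]
It has \emph{degree at most $k$} if $\hat h(S)=0$ whenever $|S|>k$. The operator $\nabla_e$ deletes the factor $\omega(e)-q$ from the terms that contain it and kills the other terms. Hence
\begin{equation}\label{eq:parseval}
\E|h|^2=\sum_Sv^{|S|}|\hat h(S)|^2,\qquad v\sum_e\E|\nabla_eh|^2=\sum_S|S|\,v^{|S|}|\hat h(S)|^2.
\end{equation}
Let $\nabla_S=\prod_{e\in S}\nabla_e$, with $\nabla_\emptyset$ the identity, and put $\beta(h)=\max_{S\subseteq E}\E|\nabla_Sh|^2$.

The following is a crude form of the global hypercontractive inequality of \cite{KLLM}. The constants do not matter to us, and allowing vector values lets us prove it by induction on the degree.

\begin{lem}[Fourth moments]\label{lem:fourth}
There are constants $C_k$, depending only on $k$, such that $\E|h|^4\leq C_k\,\beta(h)\,\E|h|^2$ for every vector-valued $h$ of degree at most $k$.
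\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:fourth}]
We may take $C_0=1$. Let $k\geq1$, and let $H=(\sqrt v\,\nabla_eh)_{e\in E}$, so that $|H|^2=v\sum_e|\nabla_eh|^2$. We apply \eqref{eq:ES} to $|h|^2$. Since $\bigl|\nabla_e(|h|^2)\bigr|\leq2|h||\nabla_eh|+|\nabla_eh|^2$ pointwise, we obtain
\[
\E|h|^4\leq(\E|h|^2)^2+8\,\E\bigl[|h|^2|H|^2\bigr]+2v\sum_e\E|\nabla_eh|^4.
\]
As $8|h|^2|H|^2\leq\frac12|h|^4+32|H|^4$, it follows that
\[
\E|h|^4\leq2(\E|h|^2)^2+64\,\E|H|^4+4v\sum_e\E|\nabla_eh|^4.
\]
The functions $H$ and $\nabla_eh$ have degree at most $k-1$. Applying \eqref{eq:parseval} to $h$ and to each $\nabla_Sh$ gives $\E|H|^2\leq k\,\E|h|^2$ and $\beta(H)\leq k\beta(h)$. Also $\beta(\nabla_eh)\leq\beta(h)$ and $\E|h|^2\leq\beta(h)$. By the induction hypothesis, the lemma holds with $C_k=2+(64k^2+4k)C_{k-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bourgain}]
Write $I=I_q(f)$, and let $h$ be the sum of the terms with $1\leq|S|\leq k$ in the expansion of $f$. Since $0\leq\nabla_ef\leq1$ and $v\leq q$, the identities \eqref{eq:parseval} give
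\begin{equation}\label{eq:high}
\Var_qf-\E h^2\leq\frac vk\sum_e\E(\nabla_ef)^2\leq\frac Ik.
\end{equation}
For $x\in\mathbb R$ and $y\in[0,1]$ we have $xy\leq y/k+k^3x^4$, as one sees by considering $x\leq1/k$ and $x>1/k$ separately. By \eqref{eq:parseval} and orthogonality, therefore,
\begin{equation}\label{eq:low}
\E h^2\leq v\sum_e\E(\nabla_eh)^2=v\sum_e\E[\nabla_eh\,\nabla_ef]\leq\frac Ik+k^3v\sum_e\E(\nabla_eh)^4.
\end{equation}
Let $\beta=\max_{1\leq|S|\leq k}\E(\nabla_Sf)^2$. Each $\nabla_Sh$ consists of some of the terms of the expansion of $\nabla_Sf$, and vanishes if $|S|>k$. Hence $\beta(\nabla_eh)\leq\beta$. By Lemma~\ref{lem:fourth}, \eqref{eq:parseval} and the bound $\E h^2\leq1$,
\begin{equation}\label{eq:fourth}
v\sum_e\E(\nabla_eh)^4\leq C_{k-1}\beta\,v\sum_e\E(\nabla_eh)^2\leq kC_{k-1}\beta.
\end{equation}

To bound $\beta$, let $1\leq|S|\leq k$ and $\Delta=f(\omega\cup S)-f(\omega\setminus S)\in[0,1]$. The quantity $\nabla_Sf(\omega)$ is a sum of $2^{|S|-1}$ differences of values of $f$, and all these values lie between $f(\omega\setminus S)$ and $f(\omega\cup S)$. Thus $(\nabla_Sf)^2\leq4^k\Delta$. Moreover, $\Delta$ is independent of $\omega\cap S$, and equals $f(\omega\cup S)-f(\omega)$ when $\omega\cap S=\emptyset$. It follows that $(1-q)^k\,\E\Delta\leq b_k(f)$, and so $\beta\leq4^k(1-q)^{-k}b_k(f)$. Together with \eqref{eq:high}--\eqref{eq:fourth}, this proves the lemma with $A_k=4^kk^4C_{k-1}$.
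\end{proof}

\subsection{Deducing the main theorems}

The three propositions combine to give a statement about a single graph.

\begin{cor}\label{cor:finitary}
For all $\eps,c\in(0,1)$ and every integer $D\geq1$ there is $L=L(\eps,c,D)>0$ such that $\P_p(\den{K_2}\geq c)<c$ whenever $G\in\cF$ is $(L,D)$-robust and $p$ is $\eps$-supercritical for $G$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:finitary}]
Choose $k$ large, and then $\delta\leq\eps^4/2$ small, so that the bound in Proposition~\ref{prop:concentration} is less than $(c^3\tau(\eps)^2/6)^2$. Put $L=12/(\eps\delta^2)$, so that \eqref{eq:hyp} holds. By Proposition~\ref{prop:parameter}(d), we may apply Proposition~\ref{prop:uniqueness} with $\tau=\tau(\eps)$ and $\sigma\leq(\Var_q\den{K_1})^{1/2}<c^3\tau^2/6$.
\end{proof}

In view of \eqref{eq:sparse_robust}, the case $D=1$ already proves Theorem~\ref{thm:sparse}. For the full characterization we apply the corollary twice.

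\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) $\Rightarrow$ (ii). Note that $K_2=\emptyset$ when $p=1$. Hence (i) provides $\eps,c\in(0,1)$ and an infinite set $\cH'\subseteq\cH$ such that each $G\in\cH'$ has an $\eps$-supercritical parameter $p$ with $\P_p(\den{K_2}\geq c)\geq c$. Write $L_D=L(\eps,c,D)$. By Corollary~\ref{cor:finitary}, no $G\in\cH'$ is $(L_D,D)$-robust for any $D$.

Taking $D=1$ and using \eqref{eq:sparse_robust}, we find that $d\geq2an$ throughout $\cH'$, where $a=1/(4L_1)$. So $\cH'$ is dense. Now take $D=\lceil3/a\rceil$. Each $G\in\cH'$ has an invariant set $F$ of at most $L_Dn$ edges such that some two vertices are not within distance $D$ of each other in $G\setminus F$. For large $n$, the graph $G\setminus F$ is regular of degree at least $d-2L_D\geq an$. It therefore has at most $1/a$ components, and by Lemma~\ref{lem:diam} it has at least two. Some number of components occurs for infinitely many $G$, and these graphs form a molecular set.

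\medskip

(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). By transitivity, the $m$ components of $G\setminus F$ have equal size. The union $A$ of $\lfloor m/2\rfloor$ of them satisfies $1/3\leq\den{A}\leq1/2$ and $\partial A\subseteq F$. This gives (iii), which is a special case of (iv).

\medskip

(iv) $\Rightarrow$ (i). There are constants $a,C>0$ and infinitely many $G\in\cH$ with $d\geq an$ that have a set $A$ with $\theta\leq\den{A}\leq1-\theta$ and $|\partial A|\leq Cn$. Put $b=a\theta/4$, and consider such a graph with $n$ large. The set $A$ spans $(d|A|-|\partial A|)/2\geq bn^2$ edges. Repeatedly deleting vertices of degree less than $bn$ removes fewer than $bn^2$ edges, so $A$ contains a non-empty subgraph of minimum degree at least $bn$.

Explore the cluster of a vertex within this subgraph at parameter $r=16/(bn)$, taking the discovered vertices in turn and testing their edges to undiscovered vertices. Until $bn/2$ vertices have been discovered, each step finds a binomial number of new vertices with mean at least $8$. By Chebyshev's inequality, it finds at least two with conditional probability at least $3/4$. The branching process in which each individual has two children with probability $3/4$, and none otherwise, survives with probability $2/3$. So with $\P_r$-probability at least $2/3$, the open edges inside $A$ connect a set of at least $bn/2$ vertices. The same holds for $V\setminus A$.

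Set $p(G)=2r$ for these graphs and $p(G)=1$ for the rest of $\cH$. This assignment is supercritical, with $\eps=b/2$. The edges inside $A$, inside $V\setminus A$, and in $\partial A$ are independent. Asking that $\partial A$ be closed, we obtain along these graphs
\[
\P_{2r}(\den{K_2}\geq b/2)\geq\frac49\Bigl(1-\frac{32}{bn}\Bigr)^{Cn}\longrightarrow\frac49\,e^{-32C/b}>0.\qedhere
\]
\end{proof}

\section{Closing remarks}\label{sec:closing}

\noindent\textbf{The quantitative estimate for small degrees.}
Easo and Hutchcroft also prove that there is a universal constant $C$ such that
\begin{equation}\label{eq:quant}
\P_p\Biggl(\den{K_2}\geq\lambda e^{C\eps^{-18}}\sqrt{\frac{\log d}{\log n}}\Biggr)\leq\frac1\lambda
\end{equation}
whenever $G\in\cF$, $p$ is $\eps$-supercritical and $\lambda\geq1$. This follows from Sections~\ref{sec:parameter} and~\ref{sec:uniqueness} if, as they do, we quote Talagrand's inequality \cite[Theorem 1.1]{Tal}. That inequality states that for increasing $f:\{0,1\}^E\to\{0,1\}$, with $v=q(1-q)$ and a universal constant $C'$,
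\[
\Var_qf\leq C'v\log\frac2v\;\sum_{e\in E}\frac{\E_q\nabla_ef}{\log\bigl(1/(v\,\E_q\nabla_ef)\bigr)}.
\]

Since $n>2$, we have $d\geq2$. We may assume that $n\geq\max\{d^2,10^4\eps^{-18}\}$, as otherwise the event in \eqref{eq:quant} is empty for a suitable $C$. Then $n\geq100\eps^{-9}d$, so by \eqref{eq:sparse_robust} the hypotheses \eqref{eq:hyp} hold with $\delta=\eps^4/2$ and $D=1$. Let $q$ be as in Proposition~\ref{prop:parameter}, and let $f_\alpha=\one(\den{K_1}\geq\alpha)$.

By \eqref{eq:parseval}, $v\sum_e(\E_q\nabla_ef_\alpha)^2\leq1$. Every edge orbit has size at least $n/2$, so $v\,\E_q\nabla_ef_\alpha\leq n^{-1/2}$ for each $e$. Since $q\geq1/(2d)$, we also have $(1-q)\log(2/v)\leq\log(4d)+1\leq5\log d$. Talagrand's inequality now gives
\[
\E_q|f_\alpha-\E_qf_\alpha|=2\Var_qf_\alpha\leq20C'\,\frac{\log d}{\log n}\,I_q(f_\alpha).
\]
Integrating over $\alpha\in[0,1]$ and using Proposition~\ref{prop:parameter}(b), we find that $\sigma\leq120C'\eps^{-1}\log d/\log n$. Proposition~\ref{prop:uniqueness} then yields \eqref{eq:quant}, because $1/\tau(\eps)\leq e^{12\eps^{-8}}$.

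\end{document}
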